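\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tb}{{\tt tb}}
\newcommand{\xist}{\xi_{\mathrm{st}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\begin{document}

\title[Tight contact circles]{Tight contact circles on lens spaces and Stein boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We determine which tight contact structures on lens spaces lie in a contact circle: they are those with vanishing Euler class. Hence $L(p,q)$ carries a positive tight contact circle precisely when the negative continued fraction expansion of $p/q$ has only even entries. The same criterion holds on small Seifert manifolds with $e_0\leq -3$ and on connected sums. On the boundary of a Stein surface with sufficiently stabilised $2$--handles, the necessary and sufficient condition is the vanishing of the first Chern class of the filling.
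\end{abstract}

\maketitle

\section{Introduction}

In \cite{gego95}, Geiges and Gonzalo introduced the notion of a {\em contact circle} on a $3$--manifold. This is a pair $(\alpha,\beta)$ of $1$--forms such that $\lambda\alpha+\mu\beta$ is a contact form for all constants $(\lambda,\mu)\neq(0,0)$. They proved that the closed manifolds carrying a {\em taut} contact circle, where the forms with $\lambda^2+\mu^2=1$ share one volume form, are the left-quotients of $\mathrm{SU}(2)$, $\widetilde{\mathrm{SL}}_2$ and $\widetilde{\mathrm{E}}_2$. Without the volume constraint, every closed orientable $3$--manifold carries a contact circle~\cite{gego97}. That existence theorem does not provide tight contact structures, however. The tight examples in the two papers live on the left-quotients, on torus bundles, on $S^1\times S^2$, and on connected sums of these. As far as we know, the problem which tight contact structures occur in a contact circle has remained open even for lens spaces, of which only the $L(p,p-1)$ appear in that list.

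In this note we solve the problem for all lens spaces, for a family of Seifert manifolds, and, in a stable range, for the boundaries of arbitrary Stein surfaces. We do not solve it in general; the remaining question is stated in Section~\ref{section:last}. The method is to reformulate the problem as an oscillation property of a Legendrian flow, and to show that this property survives certain contact surgeries.

Several ingredients have antecedents. The description of a contact structure as a plane field rotating along a tangent flow can be found in~\cite{elth98}; see \cite{pia} for its use in dynamics. Regluing a flow along a transverse annulus goes back to Goodman~\cite{good83}, and contact versions appear in \cite{foha13} and~\cite{bst}. Chmutov, Goryunov and Murakami~\cite{cgm00} represented links by plane fronts without cusps; we need such fronts with an additional restriction at the double points.

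The reader is expected to know the basic facts about Legendrian knots, contact surgery and Stein handlebodies, for which we refer to \cite{geig08} and~\cite{gomp98}. All contact structures are cooriented and positive, and isotopies respect the coorientation. Unless stated otherwise, $3$--manifolds are closed and oriented.

\section{Lens spaces and small Seifert manifolds}

We say that a contact structure $\xi$ {\bf lies in a contact circle} if $\xi=\ker\alpha$ for some contact circle $(\alpha,\beta)$. There are two evident necessary conditions. The forms $\alpha,\beta$ are pointwise independent, so their {\bf common kernel} is spanned by a nowhere zero section of~$\xi$. Hence the Euler class $e(\xi)$ vanishes. Secondly, Gray stability applied to half of the circle shows that $\xi$ is isotopic to its conjugate $\overline{\xi}=\ker(-\alpha)$.

Let $T$ be a tree whose vertices $v$ carry weights $-a_v\leq -2$. Write $W_T$ for the corresponding plumbing of disc bundles over spheres, and set $M_T=\partial W_T$. We consider two types of trees.
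\begin{itemize}
\item[(a)] $T$ is a chain with weights $-a_1,\ldots,-a_m$. Then $M_T=L(p,q)$, where
\[ \frac{p}{q}=[a_1,\ldots,a_m]=a_1-\frac{1}{[a_2,\ldots,a_m]}. \]
\item[(b)] $T$ is a star with three arms and central weight $-a_0\leq-3$. These $M_T$ are the small Seifert manifolds with $e_0=-a_0\leq -3$.
\end{itemize}

\begin{thm}
\label{thm:1}
Let $M$ be a connected sum of manifolds $M_T$ of type {\rm (a)} or {\rm (b)} and copies of $S^1\times S^2$. A tight contact structure $\xi$ on $M$ lies in a contact circle if and only if $e(\xi)=0$.

On $M_T$ such a contact structure exists if and only if all the $a_v$ are even, and it is then unique up to isotopy.
\end{thm}

The proof is given in Section~\ref{section:proof1}.

\begin{ex}
Since $7/2=[4,2]$, the lens space $L(7,2)$ carries a tight contact circle, although it has no taut one. Since $5/2=[3,2]$ and $5/3=[2,3]$, there is no tight contact circle on $L(5,2)$ for either orientation.
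\end{ex}

\section{Boundaries of Stein surfaces}

Let $X$ be a nowhere zero vector field tangent to~$\xi$, with flow~$\varphi_t$. For $t\neq0$, we call $\varphi_t(x)$ {\bf conjugate} to $x$ if $T\varphi_t(\xi_x)=\xi_{\varphi_t(x)}$. Suppose that $X$ spans the common kernel of a contact circle containing~$\xi$. We shall see that each $x$ then has a first conjugate point $\varphi_{\tau(x)}(x)$, where $\tau>0$ is continuous. A Legendrian link $L$ is called {\bf well spaced} if it is nowhere tangent to $X$ and
\[ \varphi_t(x)\notin L\quad\mbox{for all $x\in L$ and $0<t\leq\tau(x)$}. \]
Both our theorems rest on the following result, proved in Section~\ref{section:flows}.

\begin{prop}
\label{prop:surgery}
Let $\xi$ lie in a contact circle, and let $L$ be a well spaced Legendrian link. Perform contact $(1/k_i)$--surgery on the $i$th component of~$L$, for any $k_i\in\Z$. Then the resulting contact structure lies in a contact circle. The common kernel can be kept unchanged outside any given neighbourhood of~$L$.
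\end{prop}

Every compact Stein surface $W$ is obtained from the standard filling of the tight contact manifold $(Y_k,\xi_k)=\#_k(S^1\times S^2,\xist)$ by attaching $2$--handles along a Legendrian link $L=L_1\sqcup\ldots\sqcup L_n$, cf.~\cite{gomp98}. For $\mathbf m\in\N_0^n$, let $L(\mathbf m)$ be the link obtained by applying $m_i$ positive and $m_i$ negative stabilisations to~$L_i$. Denote by $W(\mathbf m)$ the Stein surface it defines, so that $W(\mathbf 0)=W$.

\begin{thm}
\label{thm:2}
If $c_1(W)=0$, the contact structure on $\partial W(\mathbf m)$ lies in a contact circle whenever all $m_i$ are sufficiently large. If $c_1(W)\neq0$, it does not lie in a contact circle for any~$\mathbf m$.
\end{thm}

This will be proved in Section~\ref{section:proof2}.

\begin{rem}
The Euler class condition is not sufficient in general. Legendrian surgery on a right-handed trefoil with $\tb=0$ and rotation number $\pm1$ gives a homology sphere, so the Euler class vanishes. But the Stein filling has $c_1\neq0$.
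\end{rem}

\section{Legendrian flows and contact surgery}
\label{section:flows}

Let $X$ be a nowhere zero vector field tangent to $\xi=\ker\alpha$ on~$M$. A prime denotes the Lie derivative along~$X$. If a $1$--form $\gamma$ annihilates~$X$, so does $\gamma'=i_Xd\gamma$, and
\begin{equation}
\label{eqn:contact}
i_X(\gamma\wedge d\gamma)=-\gamma\wedge\gamma'.
\end{equation}
Thus $\alpha,\alpha'$ form a pointwise basis of the annihilator of~$X$, and
\[ \alpha''+p\alpha'+q\alpha=0 \]
for smooth functions $p,q$ on~$M$. Along a trajectory, the functions $y(t)=\alpha(T\varphi_t(v))$ with $v\in T_xM$ are therefore exactly the solutions of $y''+py'+qy=0$. Multiplication by $\exp(\frac12\int p\,dt)$ turns them into the solutions of
\begin{equation}
\label{eqn:hill}
u''+Ku=0,\qquad K:=q-\frac{p'}{2}-\frac{p^2}{4}.
\end{equation}
Two points on the trajectory are conjugate if and only if they are zeros of one nontrivial solution. By the Sturm separation theorem, {\em every} solution then has a zero in the closed interval between them.

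Call $X$ {\bf oscillatory} if, for every initial point, each solution of \eqref{eqn:hill} has a positive and a negative zero. This property depends only on $\xi$ and the line field~$\R X$. For oscillatory $X$ the function $\tau$ is defined, and it is continuous because the zeros of a nontrivial solution are simple.

\begin{lem}
\label{lem:criterion}
There is a contact circle $(\alpha,\beta)$ with common kernel $\R X$ if and only if $X$ is oscillatory.
\end{lem}

\begin{proof}
Suppose $(\alpha,\beta)$ is such a circle. For $v\notin\R X$, consider the curve
\[ t\longmapsto\bigl(\alpha(T\varphi_t(v)),\beta(T\varphi_t(v))\bigr)\in\R^2\setminus\{0\}. \]
If its angular velocity were zero at some time, then for some $\gamma=\lambda\alpha+\mu\beta\neq0$ both $\gamma$ and $\gamma'$ would annihilate $T\varphi_t(v)$. This contradicts~\eqref{eqn:contact}. By compactness the angular velocity is bounded away from zero, so $X$ is oscillatory.

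Conversely, let $X$ be oscillatory. We first show that it suffices to find a smooth function $w$ on $M$ with
\begin{equation}
\label{eqn:sub}
w>0\quad\mbox{and}\quad w''+Kw>0.
\end{equation}
For $\gamma=a\alpha+b\alpha'$ we have $\gamma'=(a'-qb)\alpha+(a+b'-pb)\alpha'$, so \eqref{eqn:contact} gives
\[ \gamma\wedge d\gamma=\bigl(a(a+b'-pb)-b(a'-qb)\bigr)\,\alpha\wedge d\alpha. \]
Set $\beta=(\frac12pw^2-ww')\,\alpha+w^2\alpha'$. For $\gamma=\lambda\alpha+\mu\beta$ this formula becomes
\[ \gamma\wedge d\gamma=\bigl(\lambda^2+\mu^2w^3(w''+Kw)\bigr)\,\alpha\wedge d\alpha. \]
Hence $(\alpha,\beta)$ is a contact circle with common kernel~$\R X$.

To construct~$w$, fix $x\in M$ and a small closed disc $D$ transverse to~$X$ and centred at~$x$. The map $\Phi(z,t)=\varphi_t(z)$ is a local diffeomorphism from $D\times\R$ to~$M$ that sends $\partial_t$ to~$X$. On $D\times\R$, let $h$ be the solution of
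\[ h''+(K-\varepsilon)h=0,\qquad h(z,0)=1,\quad h'(z,0)=0. \]
For $\varepsilon=0$ and $z=x$ it has simple zeros on both sides of $t=0$. So for sufficiently small $\varepsilon>0$ and~$D$, the zeros $t_-(z)<0<t_+(z)$ closest to $0$ exist and depend smoothly on~$z$. Let $C$ be the compact set $\{t_-\leq t\leq t_+\}$. For $\delta>0$ define
\[ u=h\,e^{-\delta/h}\ \mbox{ for $t_-<t<t_+$},\qquad u=0\ \mbox{ elsewhere}. \]
This function is smooth, and where it is positive we have
\[ u''+Ku=e^{-\delta/h}\Bigl(\frac{\delta^2h'^2}{h^3}+\varepsilon h-\delta(K-\varepsilon)\Bigr). \]
Choose $c>\max|K-\varepsilon|$. Since $h'\neq0$ at the zeros of~$h$, there is an $\eta>0$ such that $2\sqrt{\varepsilon}\,|h'|>ch$ on $C\cap\{h\leq\eta\}$. On that set the first two terms in the bracket add up to at least $2\delta\sqrt{\varepsilon}\,|h'|/h>c\delta$. On the rest of $C$ the second term alone exceeds~$c\delta$, provided $\delta<\varepsilon\eta/c$. Thus $u''+Ku>0$ wherever $u>0$.

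Multiply $u$ by a bump function of $z$ that is positive at $x$ and supported in the interior of~$D$. Sum the product over the fibres of~$\Phi$; this sum is locally finite because the support is compact. We obtain a smooth function $w_x\geq0$ on $M$ with $w_x(x)>0$ and $w_x''+Kw_x\geq0$, where the latter inequality is strict on $\{w_x>0\}$. Finitely many of these open sets cover~$M$, and the sum of the corresponding $w_x$ satisfies~\eqref{eqn:sub}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surgery}]
We describe the construction near one component, with coefficient~$1/k$. Choose an annulus transverse to $X$ that contains this component, with coordinates $(x,z)\in\R/\Z\times\R$ in which the component is $\{z=0\}$. Extend $x,z$ to functions constant along~$X$ in a thin flow box. Near the component, $\xi=\ker(dz-y\,dx)$ for a function $y$ that vanishes on the component. The contact condition says $y'\neq0$. So $(x,y,z)$ are positively oriented coordinates, and $X$ is parallel to~$\partial_y$.

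For small $\rho$, the solid torus $N=\{y^2+z^2\leq\rho^2\}$ is a standard neighbourhood. Let $\mu$ be its meridian and $\lambda$ the longitude in the $x$--direction, which represents the contact framing. Write $A_\varepsilon$ for the union, over all components, of the annuli $\{y=0,\ |z|\leq\varepsilon\}$. Since $L$ is compact and well spaced, and $\tau$ is continuous, we can choose $0<\varepsilon<\rho$ such that
\begin{equation}
\label{eqn:spaced}
\varphi_t(P)\notin A_\varepsilon\quad\mbox{for all $P\in A_\varepsilon$ and $0<t\leq\tau(P)$}.
\end{equation}

Take a smooth function $f$ with $f(z)=0$ for $z\leq-\varepsilon$ and $f(z)=k$ for $z\geq\varepsilon$, and put $F(x,z)=(x+f(z),z)$. The map
\[ \widehat F(x,y,z)=\Bigl(x+f(z),\ \frac{y}{1+y\,df/dz},\ z\Bigr) \]
is defined near $\{y=0\}$. It pulls $dz-y\,dx$ back to a positive multiple of itself, preserves the oriented $y$--lines, and is the identity for $|z|\geq\varepsilon$. Cut $M$ along $A_\varepsilon$ and use $\widehat F$ to glue the side $y\leq0$ to the side $y\geq0$. The result is a contact manifold $(M^*,\xi^*)$ with an oriented Legendrian line field, spanned by~$X^*$, say.

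We claim that this is contact $(1/k)$--surgery. The half-discs $\{x=0,\ y\leq0\}$ and $\{x=f(z),\ y\geq0\}$ form a meridional disc of the modified solid torus~$N^*$, with boundary $\mu+k\lambda$. By the uniqueness of such surgeries \cite{dige01}, it remains to check that $\xi^*$ is tight on~$N^*$. Let $E$ be the space of oriented tangent directions of the annulus $\R/\Z\times\R$. Its natural contact structure is tight, being covered by the standard~$\R^3$. Define a contact embedding $j\colon N\rightarrow E$ by sending $(x,y,z)$ to the direction $\partial_x+y\partial_z$ at $(x,z)$. We have $TF\circ j=j\circ\widehat F$ near $\{y=0\}$, and $TF$ preserves the sign of the $\partial_z$--component. So $j$ on $\{y\geq0\}$ and $TF\circ j$ on $\{y\leq0\}$ together give a contact embedding of $N^*$ into~$E$. This proves the claim.

Finally, consider a forward or backward half-trajectory of $X^*$ and a vector carried along it by the linearised flow. We need to find a time at which this vector lies in~$\xi^*$. If the half-trajectory crosses the cut only finitely often, it ends in a half-trajectory of~$X$, and $X$ is oscillatory by Lemma~\ref{lem:criterion}. Otherwise it contains a trajectory segment of $X$ between two consecutive crossings. By \eqref{eqn:spaced} this segment contains two conjugate points, and Sturm separation provides the required time. So $X^*$ is oscillatory, and Lemma~\ref{lem:criterion} completes the proof.
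\end{proof}

\section{Proof of Theorem~\ref{thm:1}}
\label{section:proof1}

We begin by constructing well spaced links in $(S^3,\xist)$. The forms
\begin{align*}
\alpha&=x_1\,dy_1-y_1\,dx_1+x_2\,dy_2-y_2\,dx_2,\\
\beta&=x_2\,dx_1-x_1\,dx_2+y_1\,dy_2-y_2\,dy_1
\end{align*}
constitute the standard contact circle on $S^3$. The common kernel is spanned by the Hopf vector field $X=(-y_2,-x_2,y_1,x_1)$, written in the coordinates $(x_1,y_1,x_2,y_2)$. By a computation of Ding and Geiges \cite[Section~5]{dige07}, the complement of one trajectory is contactomorphic to
\[ \bigl(\R^2\times\R/4\pi\Z,\ \ker(\cos\theta\,dx-\sin\theta\,dy)\bigr) \]
in such a way that $X=2\partial_\theta$. Here the first conjugate point is reached when $\theta$ has increased by~$\pi$.

An oriented immersed curve in $\R^2$ with unit tangent vector $(\sin\theta,\cos\theta)$ lifts to a Legendrian curve; we call $\theta$ its {\em bearing}. An {\bf admissible front} is a finite collection of oriented closed curves in~$\R^2$, immersed with transverse double points only, together with a continuous {\em real-valued} bearing on each curve. We require that at every double point the two bearings differ by more than $\pi$ and less than~$3\pi$. We read the front as a link diagram in which the strand with the larger bearing is the overpass.

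\begin{lem}
\label{lem:front}
The lift of an admissible front is a well spaced Legendrian link in $(S^3,\xist)$ whose link type is the one given by the diagram. Each component has rotation number~$0$, and its contact framing is the blackboard framing.
\end{lem}

\begin{proof}
A fibre $\R/4\pi\Z$ meets the lift in at most two points, and the gaps between such points exceed~$\pi$. So the lift is embedded and well spaced. Multiplying all bearings by $s\in(0,1]$ keeps their difference at each double point in $(0,3\pi)$. This defines a smooth isotopy of the link into a ball $\R^2\times(-1,1)$. The orientation is $dx\wedge dy\wedge d\theta$, so the diagram represents the link. The vector field $X$ is a global section of $\xist$ that is vertical and nowhere tangent to the link, which gives the last two assertions.
\end{proof}

A {\em curl} is a small loop inserted into a front, along which the bearing changes monotonically by $\pm2\pi$, and whose two strands cross at a right angle. The bearings at this crossing differ by $3\pi/2$. In general, the sign of a crossing is that of $\sin d$, where $d>0$ is the difference of the bearings. So curls of either kind contribute $-1$ to the writhe. A {\em curl pair} is a curl with change $2\pi$ followed immediately by one with change~$-2\pi$. Adding a small curl pair away from the double points preserves admissibility and the link type, and it lowers $\tb$ by~$2$.

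For odd $l\geq1$, a round circle can be given $l$ curls in such a way that the total change of bearing is zero. This is an admissible front $C_l$ of an unknot with $\tb=-l$. The front $C_1$ is a figure eight curve.

\begin{lem}
\label{lem:plumbing}
Let $T$ be of type {\rm (a)} or {\rm (b)}, with all $a_v$ even. Then there is an admissible front such that attaching Stein $2$--handles to $D^4$ along its lift yields a manifold diffeomorphic to~$W_T$. This Stein structure has $c_1=0$.
\end{lem}

\begin{proof}
The statement about $c_1$ will follow from Lemma~\ref{lem:front}, since all rotation numbers vanish.

\vspace{1mm}

{\bf Case (a).} We use the description of a chain by successive push-offs, as in~\cite{dgs04}. Let $K_1$ be a figure eight curve with $(a_1-2)/2$ curl pairs added. Given $K_1,\ldots,K_i$, take a very close parallel copy of $K_i$ with the same bearings. Each new double point lies near an old one and has nearly the same bearings, so the front remains admissible. Obtain $K_{i+1}$ from this copy by adding $(a_{i+1}-2)/2$ curl pairs, small enough to miss all other strands.

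Write $t_i=\tb(K_i)$. Then $t_1=1-a_1$ and $t_{i+1}=t_i-a_{i+1}+2$. Smoothly, $K_{i+1}$ is the push-off of $K_i$ with framing~$t_i$, and the handle along $K_i$ has framing $t_i-1$. Subtracting the handle along $K_i$ from the one along $K_{i+1}$ turns $K_{i+1}$ into a meridian of $K_i$ with framing
\[ (t_{i+1}-1)+(t_i-1)-2t_i=-a_{i+1}. \]
Perform these slides for $i=m-1,\ldots,1$, each time carrying along the meridians already obtained. The result is the standard diagram of~$W_T$.

\vspace{1mm}

{\bf Case (b).} Here $a_0\geq4$, so the front $K_0=C_{a_0-1}$ has at least three curls. Its handle has framing~$-a_0$. We attach a meridian at each of three curls.

Consider the arc of $K_0$ made up of the loop of the curl and two short legs beyond the double point. Push this arc slightly towards the outside of the loop. Both ends of the push-off then lie in the sector opposite to the loop at the double point. Join them by an arc inside that sector, so as to obtain a figure eight curve~$U$. Its total change of bearing is zero, and we choose its bearing to agree with that of $K_0$ along the parallel part.

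There are three new double points, one of $U$ with itself and two of $U$ with~$K_0$. At each of them the bearings differ by approximately $3\pi/2$, so the front is admissible, and $\tb(U)=-1$. Straightening a kink puts one full twist between a strand and its blackboard parallel. Hence $U$ is a meridian of~$K_0$.

The three curves $U$ lie in disjoint small discs. In each disc, carry out the construction of Case~(a) for one arm of~$T$, with $U$ as the initial figure eight curve. The same handle slides give the standard diagram of~$W_T$.
\end{proof}

Next we list the tight contact structures on~$M_T$. Let $R$ be the set of integer vectors $r=(r_v)$ with
\[ |r_v|\leq a_v-2\quad\mbox{and}\quad r_v\equiv a_v \bmod 2. \]
For each $r\in R$, a Legendrian realisation of the plumbing diagram gives a Stein structure $J_r$ on $W_T$ whose first Chern class takes the values $r_v$ on the spheres of the plumbing~\cite{gomp98}. If $0\in R$, that is, if all $a_v$ are even, we take for $J_0$ the Stein structure from Lemma~\ref{lem:plumbing} instead. Let $\xi_r$ be the contact structure induced by $J_r$ on~$M_T$. We appeal to the following result \cite[Thm.~1.2]{lima97}.

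\begin{thm}[Lisca--Mati\'c]
\label{thm:LM}
If two Stein structures on a compact $4$--manifold induce isotopic contact structures on the boundary, then their $\mathrm{Spin}^c$ structures are isomorphic. In particular, they have the same first Chern class.\hfill\qed
\end{thm}

So the $\xi_r$ are pairwise non-isotopic. Up to isotopy, $M_T$ has exactly $\prod_v(a_v-1)=|R|$ tight contact structures. This is due to Giroux \cite{giro00} and Honda \cite{hond00} in Case~(a), and to Wu \cite{wu06} in Case~(b). Therefore every tight contact structure on $M_T$ is isotopic to exactly one~$\xi_r$.

\begin{lem}
\label{lem:euler}
We have $e(\xi_r)=0$ if and only if $r=0$.
\end{lem}

\begin{proof}
The class $e(\xi_r)$ is the restriction of $c_1(J_r)$ to the boundary. It vanishes if and only if $r$ lies in the image of the intersection form, i.e.\ if there is an integer vector $(s_v)$ with
\[ r_v=-a_vs_v+\sum_{u\sim v}s_u, \]
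where the sum runs over the neighbours of~$v$. Suppose $s\neq0$. Changing the signs of $r$ and $s$ if necessary, we may assume $\sigma:=\max s_v\geq1$. The vertices with $s_v=\sigma$ span a forest, so one of them, say~$v$, has at most one neighbour in that forest. Let $d$ be the valence of $v$ in~$T$, and note that $a_v\geq d$. If $d\geq1$, then
\[ -r_v\geq a_v\sigma-\sigma-(d-1)(\sigma-1)=(a_v-d)\sigma+d-1\geq a_v-1. \]
If $d=0$, then $-r_v\geq a_v$. Both contradict $r\in R$. Hence $s=0$ and $r=0$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:1}. The condition $e(\xi)=0$ is necessary on any manifold. By Lemma~\ref{lem:euler}, a tight contact structure on $M_T$ with vanishing Euler class exists if and only if all $a_v$ are even, and it is then isotopic to~$\xi_0$. By construction, $\xi_0$ is the result of contact $(-1)$--surgery along the lift of an admissible front. So it lies in a contact circle by Lemma~\ref{lem:front} and Proposition~\ref{prop:surgery}.

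A tight contact structure on a connected sum is a connected sum of tight contact structures on the summands~\cite{coli97}. Its Euler class vanishes if and only if this holds on each summand. The unique tight contact structure on $S^1\times S^2$ is obtained by contact $(+1)$--surgery along the unknot with $\tb=-1$, see~\cite{dgs04}, and hence along the lift of~$C_1$. Place the fronts for the various summands in disjoint discs. Their union is admissible and represents a split link, so surgery along it gives the contact connected sum. A further application of Proposition~\ref{prop:surgery} completes the proof.\hfill\qed

\section{Proof of Theorem~\ref{thm:2}}
\label{section:proof2}

Recall from \cite[Prop.~2.3]{gomp98} that $c_1(W)$ is represented by the cellular cochain whose values on the $2$--handles are the rotation numbers of the~$L_i$. These are computed in a trivialisation of~$\xi_k$. Changing the trivialisation by an element of $H^1(Y_k)$ adds the corresponding coboundary. So $c_1(W)=0$ if and only if all rotation numbers vanish in some trivialisation. In particular, $c_1(W(\mathbf m))=0$ if and only if $c_1(W)=0$.

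Suppose that the contact structure $\xi$ induced by the Stein structure $J$ on $\partial W(\mathbf m)$ lies in a contact circle. Then $\xi$ is isotopic to~$\overline\xi$, which is induced by~$-J$. The $\mathrm{Spin}^c$ structures of $J$ and $-J$ differ by $c_1(J)$, so Theorem~\ref{thm:LM} gives $c_1(J)=0$. This proves the second statement.

For the first statement we need two more facts about fronts. Let $U\subset S^3$ be the lift of $k$ disjoint translates of~$C_1$, with bearings in $(-3\pi/2,3\pi/2)$.

\begin{lem}
\label{lem:realise}
Every oriented link in $S^3\setminus U$ is smoothly isotopic in $S^3\setminus U$ to a link $L^0$ such that $U\sqcup L^0$ is the lift of an admissible front.
\end{lem}

\begin{proof}
Move the link into the ball $\R^2\times(-3\pi/2,3\pi/2)$, so that together with $U$ it projects to a generic diagram. At each crossing, the difference of the bearings is determined modulo~$2\pi$ and is not a multiple of~$\pi$. We can therefore choose real values for the two bearings such that the one on the overpass is larger by an amount in $(\pi,3\pi)$. On strands of $U$ we keep the given values.

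Along each edge of the diagram not belonging to~$U$, the actual change of bearing differs from the prescribed one by a multiple of~$2\pi$. Correct this by inserting curls, and treat components without crossings in the same way. The result is an admissible front whose diagram differs from the original one by first Reidemeister moves away from~$U$. After performing these moves, interpolate linearly between the $\theta$--coordinate of the link and the bearing. The height differences at the crossings stay in $(0,3\pi)$, so this is an isotopy in $S^3\setminus U$.
\end{proof}

\begin{lem}
\label{lem:curlpair}
Adding a sufficiently small curl pair to a component $K$ of an admissible front changes its lift to $S_+S_-(K)$, up to Legendrian isotopy in the complement of the other components.
\end{lem}

\begin{proof}
Let $\gamma$ be the vertical Legendrian arc of length $2\pi$ that starts on~$K$ above the point where the curls are inserted. It misses the other components. Shrinking $\gamma$ into a short initial segment is a Legendrian isotopy. It extends to a contact isotopy that fixes the link and moves $\gamma$ into the interior of a thin standard neighbourhood of~$K$. The preimage of that neighbourhood is a standard neighbourhood $N$ of $K$ that contains $\gamma$ in its interior and misses the other components.

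For a small curl pair, the new knot $K^*$ lies in~$N$. It differs from $K$ by an unknotted finger along~$\gamma$, so it is smoothly isotopic to the core of~$N$. By Lemma~\ref{lem:front}, it has the same classical invariants as $S_+S_-(K)$.

Now regard $N$ as a disc bundle in $J^1(S^1)$. Ding and Geiges \cite[Section~3]{dige07} have shown that Legendrian torus knots in $J^1(S^1)$, in particular knots isotopic to the core, are determined by their oriented knot type and their classical invariants. So $K^*$ and $S_+S_-(K)$ are Legendrian isotopic in $J^1(S^1)$. Fibrewise scaling is a contact isotopy, and it can be used to move this Legendrian isotopy into~$N$.
\end{proof}

Assume $c_1(W)=0$. Contact $(+1)$--surgery along $U$ produces $(Y_k,\xi_k)$. By Proposition~\ref{prop:surgery}, the vector field $X$ extends from the complement of the surgery tori to a nowhere zero section $X^*$ of~$\xi_k$.

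We may assume that all $L_i$ have rotation number $0$ with respect to~$X^*$. Indeed, $(S^1\times S^2,\xist)$ has a contactomorphism that acts trivially on homology and changes the rotation number of a Legendrian generator by one~\cite{dige10}. After a contact isotopy it is the identity on a ball, so it can be applied to each summand of~$Y_k$. The contactomorphisms so obtained generate a group acting transitively on the homotopy classes of trivialisations of~$\xi_k$. Replacing $L$ by its image under such a map does not change the contact manifolds $\partial W(\mathbf m)$.

The surgery tori are standard neighbourhoods of Legendrian knots, so a Legendrian isotopy moves $L$ out of them. Then $L$ is a link in $S^3\setminus U$ with vanishing rotation numbers. The contact manifold $\partial W(\mathbf m)$ results from $S^3$ by contact $(+1)$--surgery along $U$ and contact $(-1)$--surgery along $L(\mathbf m)$.

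Choose $L^0$ smoothly isotopic to $L$ as in Lemma~\ref{lem:realise}. By the theorem of Fuchs and Tabachnikov \cite{futa97}, smoothly isotopic Legendrian knots become Legendrian isotopic after stabilisation; see \cite[Thm.~4.1]{dige09} for arbitrary contact $3$--manifolds. This extends to links, since an isotopy can be split into steps that move one component at a time. So there is a Legendrian isotopy in $S^3\setminus U$ taking the components $S_+^{b_i}S_-^{c_i}(L_i)$ to $S_+^{b_i^0}S_-^{c_i^0}(L_i^0)$, for suitable exponents. Comparing rotation numbers gives $b_i^0-b_i=c_i^0-c_i=:l_i$.

For $m_i\geq\max(b_i,c_i)$, it follows that $L(\mathbf m)$ is Legendrian isotopic in $S^3\setminus U$ to $L^0(\mathbf m+\mathbf l)$. By Lemma~\ref{lem:curlpair}, the link $U\sqcup L(\mathbf m)$ is therefore Legendrian isotopic to the lift of an admissible front. Lemma~\ref{lem:front} and Proposition~\ref{prop:surgery} now yield the desired contact circle.\hfill\qed

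\section{Trajectories without conjugate points}
\label{section:last}

Lemma~\ref{lem:criterion} also turns the obstruction to contact circles into an existence statement for Legendrian flows.

\begin{cor}
Suppose that $\xi$ is not isotopic to~$\overline\xi$, for instance because it has a Stein filling with $c_1\neq0$. Then every nowhere zero vector field tangent to $\xi$ has a trajectory that contains no pair of conjugate points.
\end{cor}

\begin{proof}
The vector field cannot be oscillatory, so some solution of \eqref{eqn:hill} has no zero on an open half-trajectory. By Sturm separation, that half-trajectory contains no pair of conjugate points. Simple zeros persist under perturbation, so the same is true of any trajectory in its limit set.
\end{proof}

For all the contact structures in Theorem~\ref{thm:1}, and for those in Theorem~\ref{thm:2} with large~$m_i$, lying in a contact circle is equivalent to being isotopic to the conjugate structure. We do not know whether this equivalence holds for every tight contact structure.

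\end{document}
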